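\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}
\def\str#1{\mathbf{#1}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tp}{Tp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Ramsey degrees of $\omega$-edge-labeled hypergraphs\\ in uncountable hosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hubi\v cka, Kone\v cn\'y, Todorcevic and Zucker proved that pairs have infinite big Ramsey degree in the universal $u$-uniform $\omega$-edge-labeled hypergraph $\str R$. We extend their theorem to uncountable hosts. If $\str A$ has $n$ vertices, two of which are twins, then in every host of cardinality less than $\aleph_{n-1}$ the embeddings of $\str A$ can be coloured with $\omega$ colours so that each copy of $\str R$ contains all of them. This bound is optimal for all $n,u\geq2$: relative to a huge cardinal, it is consistent that a host of cardinality $\aleph_{n-1}$ gives every $n$-vertex hypergraph the least possible degree, $n!$.
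\end{abstract}

\section{Introduction}
Let $u\geq 2$ be an integer, and write $\binom Xu$ for the family of $u$-element subsets of $X$. A \emph{hypergraph} $\str A$ will always be $u$-uniform and $\omega$-edge-labeled. Thus it consists of a vertex set $A$, of arbitrary cardinality, and a function $e_\str A\colon\binom Au\to\omega$. \emph{Embeddings} are injective maps preserving labels, and $\Emb(\str A,\str C)$ is the set of embeddings of $\str A$ into $\str C$. Two distinct vertices are \emph{twins} if their transposition is an automorphism.

Let $\str R=\str R^u_\omega$ be the Fra\"\i ss\'e limit of the finite hypergraphs, with vertex set $\omega$. It has the \emph{extension property}: an embedding into $\str R$ of a finite part of a countable hypergraph extends to the whole hypergraph.

For finite $\str A$, the arrow $\str C\longrightarrow(\str R)^\str A_{k,\ell}$ says that for each $k$-colouring of $\Emb(\str A,\str C)$ there is a copy of $\str R$ in $\str C$ on which at most $\ell$ colours occur. The \emph{degree of $\str A$ in the host $\str C$}, written $\deg(\str A,\str C)$, is the least finite $\ell$ for which the arrow holds for all finite $k$, or $\infty$ if there is none. So $\deg(\str A,\str R)$ is the big Ramsey degree of $\str A$. A colouring is \emph{persistent} if every colour occurs on every copy of $\str R$.

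With finitely many labels the corresponding big Ramsey degrees are finite, see Laflamme, Sauer and Vuksanovic~\cite{LSV} for graphs and Braunfeld et al.~\cite{BCR} for all $u$. Hubi\v cka, Kone\v cn\'y, Todorcevic and Zucker~\cite{HKTZ} showed that $\deg(\str A,\str R)=\infty$ whenever $\str A$ has two vertices. By universality, the same is true in every countable host. Further countable structures with infinite degrees have since been found by Ma\v sulovi\'c and Tolji\'c~\cite{MT} and by Hu~\cite{Hu}.

Enlarging the host can restore Ramsey's theorem. Erd\H os, Hajnal and P\'osa~\cite{EHP} found hosts of size continuum for edge colourings of countable graphs. Shelah~\cite{Sh} proved it consistent that arbitrary structures have sufficiently large Ramsey hosts, while Hajnal and Komj\'ath~\cite{HK} proved it consistent that some uncountable graph has none. We ask how large a host must be to overcome the obstruction of~\cite{HKTZ}. Our first result is a theorem of ZFC.

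\begin{theorem}\label{thm:lower}
Let $\str A$ be a hypergraph with $n\geq2$ vertices and let $\str C$ be any hypergraph.
\begin{enumerate}
\item If $\str A$ has twins and $|C|<\aleph_{n-1}$, then there is a persistent colouring $\Emb(\str A,\str C)\to\omega$. In particular $\deg(\str A,\str C)=\infty$.
\item If $n\geq3$ and $|C|<\aleph_{n-2}$, then $\deg(\str A,\str C)=\infty$, whether or not $\str A$ has twins.
\end{enumerate}
\end{theorem}

Twins exist whenever $n\leq u$, and whenever all labels of $\str A$ are equal. The case $n=2$ of part~(1) is thus the result of~\cite{HKTZ}, and each additional vertex gains one cardinal. Our second result shows that nothing more can be gained.

\begin{theorem}\label{thm:upper}
If ZFC with a huge cardinal is consistent, then so is ZFC with the following statement. For all $u,n\geq2$ there is a hypergraph $\str C$ of cardinality $\aleph_{n-1}$ such that $\deg(\str A,\str C)=n!$ for every hypergraph $\str A$ with $n$ vertices.
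\end{theorem}

No host gives a degree below $n!$ (Proposition~\ref{prop:factorial}). Let $\kappa^u_n$ be the least cardinality of a host in which all $n$-vertex hypergraphs have finite degree, or $\infty$ if there is no such host.

\begin{corollary}
ZFC proves that $\kappa^u_n\geq\aleph_{n-1}$ for all $u,n\geq2$. Relative to a huge cardinal, it is consistent that equality holds for all $u,n\geq2$ simultaneously.
\end{corollary}

In particular, a host in which all degrees are finite has cardinality at least $\aleph_\omega$, and this too is consistently attained. Theorem~\ref{thm:upper} has to be a consistency result: for $n\geq4$ it is also consistent that $\kappa^u_n>\aleph_{n-1}$ (Remark~\ref{rem:independence}).

Our first colouring uses the compressed tree of types and the counting argument of~\cite{HKTZ}. We replace their iterated meets by a single meet. Then only the vertices over which types are computed need to lie in a countable set, and the set mappings of Kuratowski and Sierpi\'nski~\cite{Ku} provide such a set. The model for Theorem~\ref{thm:lower}(1) is a theorem of Raghavan and Todorcevic~\cite{RT}, who extended Baumgartner's colouring of pairs of rationals to $(n+2)$-tuples in Hausdorff spaces of size $\aleph_n$. Theorem~\ref{thm:upper} uses the dense ideals of Eskew and Hayut~\cite{EH}, the endowment lemma of Dow, Tall and Weiss~\cite{DTW}, and ultrafilters depending on Cohen conditions, in the spirit of Harrington's proof of the Halpern--L\"auchli theorem (see~\cite{Do}).

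For an individual hypergraph without twins our two bounds differ by one cardinal, and we have not closed this gap.

\begin{problem}
Is $\deg(\str A,\str C)=\infty$ whenever $|C|=\aleph_{n-2}$ and $\str A$ is an $n$-vertex hypergraph without twins?
\end{problem}

\section{Compressed types}
We will examine a vertex $z$ through the labels of the sets $K\cup\{z\}$, for countably many $(u-1)$-sets $K$. In this section we treat these labels abstractly. Fix a set $C$, of any cardinality, and a sequence $\bar g=(g_i)_{i\in\omega}$ of functions $C\to\omega$.

\begin{definition}[Compressed type]
Define $f(i)=\prod_{l<i}(f(l)+1)$, so that $f(0)=1$. The \emph{compressed type} of $z\in C$ is the sequence
$$\Tp_{\bar g}(z)=\bigl(\min\{g_i(z),f(i)\}\bigr)_{i\in\omega}.$$
Let $\Delta_{\bar g}(y,z)$ be the first coordinate where $\Tp_{\bar g}(y)$ and $\Tp_{\bar g}(z)$ differ, or $0$ if they are equal.
\end{definition}

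\begin{lemma}\label{lem:meet}
If $g_i(z_t)=t$ for all $t\in\omega$, then $\Delta_{\bar g}(z_t,z_{t'})=i$ for some $t\neq t'$.
\end{lemma}
\begin{proof}
Compressed types have at most $f(i)$ different initial segments of length $i$. So two of the $f(i)+1$ points $z_0,\ldots,z_{f(i)}$ have the same one. Their compressed types differ at coordinate $i$.
\end{proof}

When $\str A$ has no twins we cannot compare two vertices in this way. Instead, we read a label as the code of a finite set.

\begin{definition}
For each $i$, enumerate the subsets of $\omega$ of size $2^i$ as $Z_{i,0},Z_{i,1},\ldots$. For $m\in\omega$ and $z\in C$, let $\Lambda_{\bar g}(m,z)$ be the least $i$ with $m\in Z_{i,g_i(z)}$, or $0$ if there is none.
\end{definition}

\begin{lemma}\label{lem:code}
For every $Z\subseteq\omega$ of size $2^i$ there is $\ell\in\omega$ such that, whenever $g_i(z)=\ell$, we have $\Lambda_{\bar g}(m,z)=i$ for some $m\in Z$.
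\end{lemma}
\begin{proof}
Take $\ell$ with $Z_{i,\ell}=Z$. The sets $Z_{l,g_l(z)}$ with $l<i$ have at most $2^i-1$ elements altogether, so they miss some $m\in Z$.
\end{proof}

\section{Persistent colourings of uncountable hosts}
We need the classical construction of~\cite{Ku}, together with a partite property of it.

\begin{lemma}\label{lem:kur}
If $|C|\leq\aleph_r$, then one can assign a countable set $F(Y)\subseteq C$ to each $Y\in\binom Cr$ so that:
\begin{enumerate}
\item Every $T\in\binom C{r+1}$ has an element $w$ with $w\in F(T\setminus\{w\})$.
\item If $r\geq1$ and $P_1,\ldots,P_r\subseteq C$ are disjoint, finite and non-empty, then there are a set $Y$ meeting each $P_i$ in one point and an index $l$ with $P_l\subseteq F(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $r=0$ put $F(\emptyset)=C$. For $r\geq1$ assume $C\subseteq\omega_r$. Each set $C\cap(\gamma+1)$ has size at most $\aleph_{r-1}$, so by induction it carries a map $F_\gamma$. Put $F(Y)=F_\gamma(Y\setminus\{\gamma\})$, where $\gamma=\max Y$.

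For (1), take $\gamma=\max T$ and apply the induction hypothesis to $T\setminus\{\gamma\}$. For (2), let $\gamma=\max\bigcup_iP_i$, say $\gamma\in P_r$. If $r=1$, then $F(\{\gamma\})=C\cap(\gamma+1)\supseteq P_1$. Otherwise apply the induction hypothesis to $F_\gamma$ and $P_1,\ldots,P_{r-1}$, and add $\gamma$ to the resulting set.
\end{proof}

Fix an enumeration $(J_i,j_i)_{i\in\omega}$ of $\binom\omega{u-1}\times\omega$. Suppose that $\str C$ is a hypergraph and that $F$ assigns countable subsets of $C$ to its $r$-element subsets. Choose injections $\varrho_Y\colon F(Y)\to\omega$ and define $\bar g^Y=(g_i^Y)_{i\in\omega}$ as follows. If $K=\varrho_Y^{-1}[J_i]$ has $u-1$ elements and $z\notin K$, then
$$g^Y_i(z)=e_\str C(K\cup\{z\}).$$
In all other cases $g_i^Y(z)=0$.

\begin{proposition}\label{prop:twins}
Let $a,a'$ be twins in an $n$-vertex hypergraph $\str A$, and let $\str A_0$ be induced on the other vertices. Let $F$ assign countable subsets of $C$ to the members of $\binom C{n-2}$. Assume that every copy $X$ of $\str R$ in $\str C$ contains a copy $Y$ of $\str A_0$ and a $(u-1)$-element set $K\subseteq F(Y)\setminus Y$. Then there is a persistent colouring $\Emb(\str A,\str C)\to\omega$.
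\end{proposition}
\begin{proof}
For $h\in\Emb(\str A,\str C)$ put
$$\chi(h)=j_i,\qquad\text{where } Y=h[A_0]\text{ and } i=\Delta_{\bar g^Y}(h(a),h(a')).$$
Let $X$, $Y$ and $K$ be as in the assumption, and let $h_0$ embed $\str A_0$ onto $Y$. The extension property gives distinct vertices $z_0,z_1,\ldots\in X\setminus(Y\cup K)$ such that $e_\str C(K\cup\{z_t\})=t$ and such that
$$h_0\cup\{a\mapsto z_t,\ a'\mapsto z_{t'}\}$$
is an embedding of $\str A$ whenever $t\neq t'$. These demands are compatible because $a$ and $a'$ are twins and $K$ is a non-empty set disjoint from $Y$.

Given a colour $j$, choose $i$ with $(J_i,j_i)=(\varrho_Y[K],j)$. Then $g_i^Y(z_t)=t$ for all $t$, so by Lemma~\ref{lem:meet} one of the embeddings above has colour $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(1)]
Take $F$ from Lemma~\ref{lem:kur} with $r=n-2$, and let $X$ be a copy of $\str R$ in $\str C$. We check the assumption of Proposition~\ref{prop:twins}. If $n=2$, then $F(\emptyset)=C$ and any $K\in\binom X{u-1}$ works. Otherwise choose disjoint $u$-element sets $P_v\subseteq X$, for $v\in A_0$, so that every choice of one point from each $P_v$ gives an embedding of $\str A_0$. Lemma~\ref{lem:kur}(2) gives such a choice $Y$ and a vertex $v$ with $P_v\subseteq F(Y)$. Put $K=P_v\setminus Y$.
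\end{proof}

\begin{remark}\label{rem:independence}
Komj\'ath and Shelah~\cite[Theorem~2]{KS} proved that for each finite $m$ it is consistent that some map $F_0$ from pairs in $\omega_m$ to finite subsets of $\omega_m$ has no infinite free set. This means that every infinite set contains distinct $v,y,y'$ with $v\in F_0(\{y,y'\})$.

Assume this, let $C\subseteq\omega_m$, and let $\str A$ have $n\geq4$ vertices and all labels $0$. Put $F(Y)=C\cap\bigcup\{F_0(P):P\in\binom Y2\}$. Every copy of $\str R$ contains an infinite sequence of vertices spanning only the label $0$. By Ramsey's theorem we may assume that, in all triples from this sequence, the element in one fixed position belongs to $F_0$ of the other two. Hence some pair captures $u-1$ further elements. Adding $n-4$ other elements to the pair verifies the assumption of Proposition~\ref{prop:twins}. So $\kappa^u_n>\aleph_m$ in that model.
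\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
Take $F$ from Lemma~\ref{lem:kur} with $r=n-3$. For $T\in\binom C{r+1}$ fix $w(T)$ as in part (1) of that lemma, and put
$$m(T)=\varrho_{T\setminus\{w(T)\}}(w(T)).$$
Fix $a_*\in A$ and let $A'=A\setminus\{a_*\}$, so $|A'|=r+2$. For $P\in\binom{A'}r$, $Q\in\binom{A'}{r+1}$ and $h\in\Emb(\str A,\str C)$ define
$$\chi_{P,Q}(h)=j_i,\qquad\text{where } Y=h[P]\text{ and } i=\Lambda_{\bar g^Y}\bigl(m(h[Q]),h(a_*)\bigr).$$
We show that on each copy $X$ of $\str R$ some $\chi_{P,Q}$ takes all values in $\omega$. This suffices, because for every $q\geq 1$ the finite colouring $h\mapsto(\chi_{P,Q}(h)\bmod q)_{P,Q}$ then takes at least $q$ values on each copy.

Choose distinct vertices $x(a,t)\in X$, for $a\in A'$ and $t\in\omega$, such that $a\mapsto x(a,t_a)$ embeds the hypergraph induced on $A'$ for every choice of the indices $t_a$. For an injective sequence $\pi=(\pi_1,\ldots,\pi_{r+1})$ in $A'$ and an increasing sequence $\bar t=(t_1,\ldots,t_{r+1})$, let
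$$T_\pi(\bar t)=\{x(\pi_1,t_1),\ldots,x(\pi_{r+1},t_{r+1})\}.$$
Apply Ramsey's theorem and the canonical Ramsey theorem of Erd\H os and Rado~\cite{ER}, pass to an infinite set of indices, and renumber. We may then assume that each $\pi$ has a position $\lambda_\pi$ and a set of positions $I_\pi$ such that:
\begin{itemize}
\item $w(T_\pi(\bar t))$ is always the vertex in position $\lambda_\pi$;
\item $m(T_\pi(\bar t))=m(T_\pi(\bar t'))$ if and only if $\bar t$ and $\bar t'$ agree on $I_\pi$.
\end{itemize}
The maps $\varrho_Y$ are injective, so $\lambda_\pi\in I_\pi$.

Let $d$ be the largest element of $\bigcup_\pi I_\pi$. List $A'$ as $a_0,\ldots,a_{r+1}$ so that $d\in I_\pi$ for $\pi=(a_1,\ldots,a_{r+1})$. Let $\pi'$ be the list $(a_0,\ldots,a_{r+1})$ with $a_d$ omitted. By maximality of $d$, the positions in $I_{\pi'}$ are occupied by vertices among $a_0,\ldots,a_{d-1}$. In particular, position $\lambda_{\pi'}$ is occupied by some $a_l$ with $l<d$. Put
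$$P=A'\setminus\{a_l,a_d\},\qquad Q=A'\setminus\{a_0\},\qquad K=\{x(a_l,t):ul<t<u(l+1)\},$$
and let $t_s=us$ for $s<d$.

Consider any indices $ud\leq t_{d+1}<\cdots<t_{r+1}$, and let $Y=\{x(a_s,t_s):a_s\in P\}$. For $v\in K$ the set $Y\cup\{v\}$ has the form $T_{\pi'}(\bar t)$, with $v$ in position $\lambda_{\pi'}$. Hence $K\subseteq F(Y)$ and $\varrho_Y(v)=m(Y\cup\{v\})$. It follows that $J=\varrho_Y[K]$ does not depend on $t_{d+1},\ldots,t_{r+1}$.

Given a colour $j$, choose $i$ with $(J_i,j_i)=(J,j)$, and only now fix $t_{d+1}<\cdots<t_{r+1}$, all at least $ud+2^i$. Letting $t_d$ range over $[ud,ud+2^i)$ gives $2^i$ embeddings $h\colon a_s\mapsto x(a_s,t_s)$ of $A'$. All of them map $P$ onto the same set $Y$. Since $d\in I_\pi$, the numbers $m(h[Q])$ form a set $Z$ of size $2^i$. Take $\ell$ from Lemma~\ref{lem:code} for $Z$ and $\bar g^Y$.

The set $K$ is disjoint from the images of these embeddings. So the extension property gives $z\in X\setminus K$ such that $e_\str C(K\cup\{z\})=\ell$ and $a_*\mapsto z$ extends each of them to an embedding of $\str A$. Then $g_i^Y(z)=\ell$, and one of the extended embeddings has $\chi_{P,Q}$-colour $j$.
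\end{proof}

We finish with the bound that holds in hosts of every size.

\begin{proposition}\label{prop:factorial}
If $\str A$ has $n$ vertices, then $\deg(\str A,\str C)\geq n!$ for every $\str C$.
\end{proposition}
\begin{proof}
Assume that $C$ is an ordinal, and colour each embedding by the order it induces on $A$. Inside a given copy of $\str R$ choose a copy $X$ with $\sup\{x+1:x\in X\}$ least. Every copy of $\str R$ in $X$ is then cofinal in $X$. Deleting a vertex from $X$ leaves a set containing a copy, so $X$ has no maximum. By the extension property, the vertices of $X$ realising a given one-vertex extension of a finite subset contain a copy of $\str R$. We can therefore embed the vertices of $\str A$ one at a time, in any prescribed order, each above the previous ones.
\end{proof}

\section{Hosts of optimal size}
We now prove Theorem~\ref{thm:upper}. The host will be added by Cohen forcing, and the copy of $\str R$ will be chosen vertex by vertex along ultrafilters. The colour of a tuple may depend on labels involving vertices outside the tuple. Our task is to keep those vertices out of the copy.

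An ideal on $\kappa$ is \emph{uniform} if it contains all sets of size less than $\kappa$, and an ultrafilter is uniform if its dual ideal is. An ideal is \emph{$\aleph_1$-dense} if there are $\aleph_1$ positive sets such that every positive set contains one of them modulo the ideal. The huge cardinal enters only through the following result.

\begin{theorem}[Eskew and Hayut {\cite[Main Theorem and Main Corollary]{EH}}]\label{thm:EH}
Relative to a huge cardinal, it is consistent that GCH holds and that every $\omega_r$, $1\leq r<\omega$, carries a uniform $\sigma$-complete $\aleph_1$-dense ideal.
\end{theorem}

Such ideals are known to give small ultrapowers, see~\cite{Hb} and~\cite[Section~7.3]{EH}. We include the argument, in the form that we need.

\begin{lemma}\label{lem:U}
In the model of Theorem~\ref{thm:EH}, every $\kappa=\omega_r$ with $r\geq1$ carries a uniform ultrafilter $U$ with the following property. If $i\in\omega$ and $|S_x|<\aleph_i$ for all $x\in\kappa$, then
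$$\lim\nolimits_US_x=\{v:\{x:v\in S_x\}\in U\}$$
has cardinality less than $\aleph_{i+1}$.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the ideal and let $(P_\xi)_{\xi<\omega_1}$ witness its density. For $g\colon\kappa\to\omega$ let $Z_g$ be the set of $\eta$ such that $g$ is constant on $P_\eta$ modulo $\mathcal I$. By $\sigma$-completeness, each $P_\xi$ contains some $P_\eta$ with $\eta\in Z_g$, modulo $\mathcal I$. Choose $0<\alpha_g<\omega_1$ so that each $\xi<\alpha_g$ has such an $\eta<\alpha_g$, and put $X_g=\bigcup\{P_\eta:\eta\in Z_g\cap\alpha_g\}$.

Finitely many sets $X_g$ have positive intersection: start with $P_0$ and shrink it for each $g$ in turn, in order of increasing $\alpha_g$. Let $U$ contain all $X_g$ and the filter dual to $\mathcal I$. The class of $g$ modulo $U$ is determined by the countable set $Z_g\cap\alpha_g$ and the corresponding constant values. By CH we get $|\omega^\kappa/U|\leq\aleph_1$.

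An element of the linear order $\omega_{i+1}^\kappa/U$ has at most $|\omega_i^\kappa/U|$ predecessors. By induction, $|\omega_i^\kappa/U|\leq\aleph_{i+1}$ for all $i$. If $i\geq1$, then $\lim_US_x$ injects into $\prod_xS_x/U$, which has size at most $|\omega_{i-1}^\kappa/U|\leq\aleph_i$. If $i=0$, then $Z\mapsto(Z\cap S_x)_x$ injects the power set of $\lim_US_x$ into $\prod_x\mathcal P(S_x)/U$. The latter has size at most $\aleph_1$, so the limit is countable.
\end{proof}

Let $\Fn(I,J)$ be the set of finite partial functions from $I$ to $J$, ordered by extension. We identify a generic filter with its union. The next statement is the endowment lemma of~\cite{DTW}.

\begin{lemma}\label{lem:endow}
For each $m\in\omega$ and each dense $D\subseteq\Fn(I,2)$ one can choose a finite $L_m(D)\subseteq D$ so that the following holds. If $|p|\leq m$, $l\leq m$ and $D_1,\ldots,D_l$ are dense, then some extension of $p$ extends a member of each $L_m(D_i)$.
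\end{lemma}
\begin{proof}
First we find a finite $L(D,j)\subseteq D$ such that each $p$ with $|p|\leq j$ is compatible with one of its members. Put $E_0=\emptyset$. For $i\leq j$ and each $g\colon E_i\to2$ choose $q_g\in D$ extending $g$, and let $E_{i+1}$ be the union of the domains of these $q_g$. Let $L(D,j)$ consist of all the chosen conditions. If $|p|\leq j$, then $\dom p$ misses $E_{i+1}\setminus E_i$ for some $i\leq j$. So $p$ is compatible with $q_g$ for any $g\colon E_i\to2$ compatible with $p$.

Now define
$$j_0(D)=m,\qquad j_{t+1}(D)=j_t(D)+\max\{|q|:q\in L(D,j_t(D))\},$$
and let $L_m(D)=\bigcup_{t<m}L(D,j_t(D))$. We treat the sets $D_i$ one at a time. Before step $t$ we have $p_t\supseteq p$ with $|p_t|\leq j_t(D_i)$ for all untreated $i$. Choose an untreated $i$ with $j_{t+1}(D_i)$ least, and let $p_{t+1}$ be the union of $p_t$ with a compatible member of $L(D_i,j_t(D_i))$. The bound on the size is preserved.
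\end{proof}

In a Cohen extension, a map with countable values is covered by a ground-model map with countable values. We need a version of this for finite values, and it holds modulo a filter.

\begin{lemma}\label{lem:cover}
Let $H$ be $\Fn(I,2)$-generic over a model $M$, let $r\geq1$, and let $\nu\colon\kappa\to\omega$ be an unbounded function in $M$. In $M[H]$ there is a filter $\mathcal E$ on $\kappa$ such that:
\begin{enumerate}
\item Let $X\in M$ be a subset of $\kappa$ on which $\nu$ is unbounded, and let $(q_x)_{x\in X}\in M$ be conditions of bounded size with pairwise disjoint domains. Then every $E\in\mathcal E$ contains some $x\in X$ with $q_x\subseteq H$.
\item For every map $S\in M[H]$ from $\kappa^r$ to finite subsets of $\kappa$ there is such a map $S'\in M$ with $\{x:S(s,x)\subseteq S'(s,x)\}\in\mathcal E$ for all $s\in\kappa^{r-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
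Apply Lemma~\ref{lem:endow} in $M$. Let $\mathcal E$ be generated by the sets
$$\{x\in\kappa:H\text{ extends a member of }L_{\nu(x)}(D_x)\},$$
where $(D_x)_{x\in\kappa}\in M$ is a sequence of dense sets.

For (1), consider $l$ generators and a condition $p$. Choose $x\in X$ such that $\dom q_x$ misses $\dom p$ and $\nu(x)\geq l+|p|+|q_x|$. By Lemma~\ref{lem:endow}, some extension of $p\cup q_x$ forces $x$ into all $l$ generators. Genericity gives (1), which also shows that $\mathcal E$ is proper.

For (2), fix a name $\dot S$ for $S$ which is forced to be a map of this kind. Let $D_{s,x}$ consist of the conditions deciding $\dot S(s,x)$. Let $S'(s,x)$ be the union of the values decided by members of $L_{\nu(x)}(D_{s,x})$.
\end{proof}

Let $\mathbb Q=\Fn(\Gamma,\omega)$ for some set $\Gamma$. A \emph{system} is a family $(\mathcal W_p)_{p\in\mathbb Q}$ of proper filters on $\kappa$ such that $p\subseteq q$ implies $\mathcal W_p\subseteq\mathcal W_q$. We say that $p$ \emph{decides} $B\subseteq\kappa$ if $B$ or its complement is in $\mathcal W_p$. A system is \emph{complete} if every $B$ is decided by a dense set of conditions.

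\begin{lemma}\label{lem:complete}
Every system can be enlarged to a complete one.
\end{lemma}
\begin{proof}
Enlarge it to a maximal system by Zorn's lemma. If no $q\supseteq p$ has $\kappa\setminus B\in\mathcal W_q$, then adding $B$ to all these $\mathcal W_q$ gives a system. By maximality, $B\in\mathcal W_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $V$ be the model of Theorem~\ref{thm:EH} and let $G$ be $\Fn(\omega_\omega,2)$-generic over $V$. Cardinals are preserved, and we show that $V[G]$ is as required. Fix $u,n\geq2$ and put $r=n-1$ and $\kappa=\omega_r$. In $V$ take $U$ from Lemma~\ref{lem:U}. It is not $\sigma$-complete, so there is $\nu\colon\kappa\to\omega$ in $V$ with $\{x:\nu(x)>j\}\in U$ for every $j$.

Identify, in $V$, some of the coordinates of the forcing with $\binom\kappa u\times\omega$. Define $\str C$ on the vertex set $\kappa$ by
$$e_\str C(E)=\min\{\ell:G(E,\ell)=1\}.$$
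Let $\str A$ have $n$ vertices and let $\chi\in V[G]$ be a finite colouring of $\Emb(\str A,\str C)$. By Proposition~\ref{prop:factorial}, it suffices to find a copy of $\str R$ with at most $n!$ colours.

By the countable chain condition there is a set $I\in V$ of $\kappa$ coordinates, including those defining $\str C$, such that $\chi\in M=V[G{\restriction}I]$. Put $\Gamma=\binom\kappa{u-1}$ and $\mathbb Q=\Fn(\Gamma,\omega)$. Identify a ground-model set of coordinates disjoint from $I$ with $\Gamma\times\omega$, and let $H$ be the restriction of $G$ to it. The function $b(K)=\min\{\ell:H(K,\ell)=1\}$ is $\mathbb Q$-generic over $M$. We will find the copy in $M[H]$.

\medskip\noindent\emph{Step 1: two systems of filters.}
Let $\mathcal E_1$ and $\mathcal E_2$ be given by Lemma~\ref{lem:cover} for the extensions $V\subseteq M$ and $M\subseteq M[H]$. For $p\in\mathbb Q$ put
$$X_p=\Bigl\{x\in\kappa\setminus\bigcup\dom p:\ e_\str C(K\cup\{x\})=p(K)\text{ for all }K\in\dom p\Bigr\}.$$
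For $x\notin\bigcup\dom p$, the statement $x\in X_p$ is forced by a condition $q_x$ mentioning only the sets $K\cup\{x\}$ with $K\in\dom p$. These conditions can be taken of equal size, and their domains are disjoint. By Lemma~\ref{lem:cover}(1), the family $U\cup\mathcal E_1\cup\{X_p\}$ generates a proper filter in $M$. These filters form a system. Enlarge it in $M$ to a complete system $(\mathcal W_p)$.

Since $U\subseteq\mathcal W_p$, the function $\nu$ is unbounded on every member of $\mathcal W_p$. By Lemma~\ref{lem:cover}(1) with $q_x=\emptyset$, the family $\mathcal W_p\cup\mathcal E_2$ generates a proper filter in $M[H]$. Enlarge the resulting system in $M[H]$ to a complete system $(\mathcal W'_p)$. From now on we work in $M[H]$. Let $\mathcal F$ be the filter generated by $U\cup\mathcal E_1\cup\mathcal E_2$.

\medskip\noindent\emph{Step 2: ultrafilters insensitive to most labels.}
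For $p,\sigma\in\mathbb Q$ let $p^\sigma$ be $p$ overwritten by $\sigma$, that is,
$$p^\sigma=\sigma\cup p{\restriction}(\dom p\setminus\dom\sigma).$$
If $D\subseteq\mathbb Q$ is dense and open (closed under extensions), then so is $\{p:p^\sigma\in D\}$. Choose an ultrafilter $\mathcal U$ on the set $\mathbb Q$ containing all dense open sets and all cones $\{p:p\supseteq p_0\}$ with $p_0\subseteq b$ finite. These sets have the finite intersection property. Define
$$W_\sigma=\bigl\{B\subseteq\kappa:\{p:B\in\mathcal W'_{p^\sigma}\}\in\mathcal U\bigr\}.$$
By completeness, $W_\sigma$ is an ultrafilter. It contains $\mathcal F$ and $X_\sigma$.

\smallskip\noindent\textbf{Claim.} \emph{If $B\in W_\tau$, then there is a countable $\Sigma\subseteq\Gamma$ such that $B\in W_\sigma$ for all $\sigma\supseteq\tau$ with $\Sigma\cap\dom\sigma\subseteq\dom\tau$. If $B\in M$, then $\Sigma$ can be taken finite.}

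\smallskip
Take a maximal antichain of conditions deciding $B$ in $(\mathcal W'_p)$. It is countable. Let $\Sigma$ be the union of the domains of its members. For $\mathcal U$-almost all $p$, the condition $p^\tau$ extends a member of the antichain. For $\sigma$ as in the claim, $p^\sigma$ agrees with $p^\tau$ on $\Sigma$, so it extends the same member. Hence $B\in W_\sigma$.

If $B\in M$, genericity of $b$ gives a finite $p_0\subseteq b$ such that $p_0^\tau$ decides $B$ in $(\mathcal W_p)$. Put $\Sigma=\dom p_0$. For $\sigma$ as in the claim and $p\supseteq p_0$, both $p^\sigma$ and $p^\tau$ extend $p_0^\tau$. Again $B\in W_\sigma$, and the claim is proved.

\medskip\noindent\emph{Step 3: limit colours.}
For each bijection $\pi\colon\{0,\ldots,r\}\to A$ we define a colour $c_\pi(s)$ for all tuples $s=(y_0,\ldots,y_{l-1})\in\kappa^l$ with $l\leq n$, by downward recursion on $l$. If $l=n$, let $c_\pi(s)$ be the $\chi$-colour of the map $\pi(i)\mapsto y_i$ when this is an embedding, and a fixed colour otherwise.

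Let $l\leq r$. For injective $s$, let $\tau_\pi(s)\in\mathbb Q$ be the condition
$$\{y_i:i\in L\}\longmapsto e_\str A(\pi[L\cup\{l\}]),\qquad L\in\binom{\{0,\ldots,l-1\}}{u-1}.$$
For other $s$ put $\tau_\pi(s)=\emptyset$. Let $c_\pi(s)$ be the unique colour for which
$$B_\pi(s)=\{x:c_\pi(s,x)=c_\pi(s)\}\in W_{\tau_\pi(s)}.$$
If $l=r$, then $B_\pi(s)$ is a colour class of a function in $M$, so $B_\pi(s)\in M$.

Apply the claim to $B_\pi(s)$ and $\tau_\pi(s)$ for every $\pi$, and let $S(s)\subseteq\kappa$ be the union of all members of the resulting sets $\Sigma$. Then $S(s)$ is countable, and it is finite when $|s|=r$.

\medskip\noindent\emph{Step 4: returning to the ground model.}
Two applications of Lemma~\ref{lem:cover}(2) give a map $S^0\in V$ from $\kappa^r$ to finite sets such that
\begin{equation}\label{eq:cover}
\{x:S(s,x)\subseteq S^0(s,x)\}\in\mathcal F\qquad\text{for all }s\in\kappa^{r-1}.
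\end{equation}
By the countable chain condition, we can extend $S^0$ in $V$ to shorter tuples so that $S^0(s)$ is a countable superset of $S(s)$ when $|s|<r$. In $V$ define $S^*(s)=S^0(s)$ for $|s|=r$, and
$$S^*(s)=S^0(s)\cup\lim\nolimits_U S^*(s,x)\qquad\text{for }|s|<r,$$
where the limit is over $x$. By Lemma~\ref{lem:U} and downward induction,
\begin{equation}\label{eq:small}
|S^*(s)|<\aleph_{r-|s|}\leq\kappa.
\end{equation}

\medskip\noindent\emph{Step 5: the copy.}
We choose distinct vertices $x_0,x_1,\ldots$ of $\str C$. At stage $m$, a \emph{subtuple} is a subsequence of $(x_0,\ldots,x_{m-1})$ of length at most $r$, possibly empty. We maintain that every subtuple $s$ satisfies
\begin{equation}\label{eq:free}
S(s)\subseteq S^*(s)\qquad\text{and}\qquad S^*(s)\cap\{x_0,\ldots,x_{m-1}\}\subseteq s,
\end{equation}
where $s$ also denotes the set of its entries. This holds for $m=0$. Let $\sigma_m\in\mathbb Q$ be the condition
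$$\{x_i:i\in L\}\longmapsto e_\str R(L\cup\{m\}),\qquad L\in\binom{\{0,\ldots,m-1\}}{u-1}.$$
Choose $x_m$, different from the earlier vertices, so that for all subtuples $s$:
\begin{enumerate}
\item $x_m\in X_{\sigma_m}$;
\item $x_m\in B_\pi(s)$ for every $\pi$ with $\tau_\pi(s)\subseteq\sigma_m$;
\item $x_m\notin S^*(s)$;
\item if $|s|<r$ and $v\in\{x_0,\ldots,x_{m-1}\}\setminus s$, then $v\notin S^*(s,x_m)$;
\item if $|s|=r-1$, then $S(s,x_m)\subseteq S^*(s,x_m)$.
\end{enumerate}
There are finitely many demands, and each defines a set in $W_{\sigma_m}$, as we now check. For (1) this was noted in Step~2. For (2), let $\Sigma$ be the set chosen for $B_\pi(s)$. By~\eqref{eq:free}, any $K\in\Sigma\cap\dom\sigma_m$ is contained in $s$ and so belongs to $\dom\tau_\pi(s)$. Thus the claim applies. Demand (3) defines a set in $U$ by~\eqref{eq:small} and uniformity. Demand (4) defines a set in $U$ because $v\notin S^*(s)\supseteq\lim_US^*(s,x)$. Demand (5) defines a set in $\mathcal F$ by~\eqref{eq:cover}. So $x_m$ exists, and (3)--(5) preserve~\eqref{eq:free}.

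By (1), the map $\varphi\colon m\mapsto x_m$ embeds $\str R$ into $\str C$. Let $h\in\Emb(\str A,\str R)$, and let $\pi$ be the bijection for which $h\circ\pi$ is increasing. Put $s_l=(x_{h(\pi(0))},\ldots,x_{h(\pi(l-1))})$. For $l\leq r$ we have $\tau_\pi(s_l)\subseteq\sigma_{h(\pi(l))}$, so (2) gives $c_\pi(s_{l+1})=c_\pi(s_l)$. Therefore
$$\chi(\varphi\circ h)=c_\pi(s_n)=c_\pi(\emptyset).$$
The colour depends only on $\pi$, so at most $n!$ colours occur on $\varphi[\str R]$.
\end{proof}

\end{document}
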